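\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\mG}{\mathcal{G}}
\DeclareMathOperator{\ut}{ut}
\DeclareMathOperator{\up}{up}
\DeclareMathOperator{\upt}{upt}

\title{Exact Width Thresholds for Small Universal Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is universal for a family if it contains every member of the family as a subgraph. We determine how large the width of a universal graph for the $n$-vertex graphs of treewidth or pathwidth $k$ must be if its order is to be small. For treewidth, polynomial order is possible exactly when width $3k-1$ is allowed, so a construction of Bastide, Esperet, Groenland, Hilaire, Rambaud and Wesolek has optimal width. For $k\ge3$, quasi-polynomial order is possible exactly when width $3k-4$ is allowed. For pathwidth, the threshold for polynomial order is $k(k+1)/2$. Below the last two thresholds the order is at least $2^{n^c}$ for some $c>0$.
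\end{abstract}

\section{Introduction}

A graph $H$ is \emph{universal} for a family of graphs if every member of the family is a subgraph of $H$. A complete graph is universal for all graphs of its order, so the order of $H$ becomes interesting once $H$ is required to resemble the graphs it contains. The classical case is that of trees. Gol'dberg and Livshits~\cite{GL} constructed a tree of order $n^{O(\log n)}$ containing all $n$-vertex trees, and Chung, Graham and Coppersmith~\cite{CGC} showed that this order of growth is necessary.

A slight relaxation of the requirement can change the answer completely. Bergold, Ir\v{s}i\v{c}, Lauff, Orthaber, Scheucher and Wesolek~\cite{BILOSW} found an outerplanar graph of polynomial order containing all $n$-vertex trees. They also found a planar graph of order $n^{O(\log n)}$ containing all $n$-vertex outerplanar graphs, a family for which an outerplanar host needs exponential order.

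Bastide, Esperet, Groenland, Hilaire, Rambaud and Wesolek~\cite{BEGHRW} studied this trade-off for width parameters. For $k\ge2$, they proved that a graph of treewidth $k$ which is universal for the $n$-vertex graphs of treewidth $k$ has exponential order, and likewise for pathwidth. On the other hand, they showed that polynomial order can be achieved with treewidth $3k-1$ and with pathwidth $k^2+k-1$, respectively. For $k=2$ they obtained order $n^{O(\log n)}$ with treewidth $3$. This leaves the least width compatible with polynomial order between $k+1$ and $3k-1$ for treewidth, and between $k+1$ and $k^2+k-1$ for pathwidth. To our knowledge these are the best previous bounds.

In this paper we determine both values for every $k$, together with the corresponding values for quasi-polynomial order.

\section{Notation and Results}

We write $[k]=\{1,\dots,k\}$. Logarithms have base $2$, and $\log^*$ is the iterated logarithm. The integers $t\ge k\ge1$ are fixed, and implicit constants may depend on them.

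\begin{definition}
Let $\ut(n,k,t)$ be the least order of a graph of treewidth at most $t$ which is universal for the $n$-vertex graphs of treewidth at most $k$. Define $\up(n,k,t)$ in the same way with pathwidth in both places. Let $\upt(n,k,t)$ be the least order of a graph of treewidth at most $t$ which is universal for the $n$-vertex graphs of pathwidth at most $k$.
\end{definition}

Clearly $\upt(n,k,t)\le \ut(n,k,t)$. It was proved in~\cite{BEGHRW} that $\ut(n,k,3k-1)=n^{O(1)}$. Our first result shows that the width cannot be lowered.

\begin{theorem}\label{poly}
For every $k\ge1$ there is $c>0$ such that, for all sufficiently large $n$,
\[
\ut(n,k,3k-2)\ge n^{c\log\log^* n}.
\]
Consequently, $\ut(n,k,t)$ is bounded by a polynomial in $n$ if and only if $t\ge3k-1$.
\end{theorem}

The graphs constructed in~\cite{BEGHRW} contain the graphs of treewidth $k$ as induced subgraphs, so $3k-1$ is also the threshold for induced containment. If we accept quasi-polynomial order, then the width can be lowered by exactly three.

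\begin{theorem}\label{quasi}
Let $k\ge3$.
\begin{enumerate}
\item[$(i)$] If $t\ge3k-4$, then $\upt(n,k,t)=O(n^{k+1})$ and $\ut(n,k,t)=n^{O(\log n)}$.
\item[$(ii)$] If $t\le3k-5$, then $\ut(n,k,t)\ge\upt(n,k,t)\ge2^{n^c}$ for some $c>0$ and all sufficiently large $n$.
\end{enumerate}
\end{theorem}

For $k=1$ and $k=2$ the thresholds for quasi-polynomial order are $1$ and $3$, by the results quoted in the introduction. For pathwidth there is no quasi-polynomial range.

\begin{theorem}\label{path}
Let $k\ge1$.
\begin{enumerate}
\item[$(i)$] If $t\ge k(k+1)/2$, then $\up(n,k,t)=O(n^{k+1})$.
\item[$(ii)$] If $t<k(k+1)/2$, then $\up(n,k,t)\ge2^{n^c}$ for some $c>0$ and all sufficiently large $n$.
\end{enumerate}
\end{theorem}

We do not determine the exact growth of these functions below the thresholds, and we have not tried to optimize $c$.

Several of our tools have precedents. The constructions refine the recursive construction for pathwidth in~\cite{BEGHRW}, and the step from paths to trees is a standard use of heavy paths; compare the case $k=2$ in~\cite{BILOSW,BEGHRW}. Bodlaender, Groenland, Norin and Rahman~\cite{BGNR} force a bag of size about $3k$ at the median of three nodes in their work on the spread of tree-decompositions. In Section~\ref{secpoly} we restrict the position of a branching vertex by sending disjoint branches from it to a small set. A principle of this kind was used by Gy\H{o}ri, Paulos, Salia, Tompkins and Zamora~\cite{GPSTZ} to count trees in planar graphs.

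\section{General Facts about Tree-Decompositions and Words}

Let $T$ be the tree of a tree-decomposition of a graph $H$. We call its vertices \emph{nodes}, and we may assume that there are at most $|V(H)|$ of them. For a vertex or a set of vertices $X$, let $T(X)$ be the subtree of nodes whose bags contain $X$. It is nonempty when $X$ is a clique. The \emph{core} $Z(P)$ of a path $P$ in $T$ is the intersection of the bags on $P$. This notation also applies to a single edge.

A \emph{chain} is a sequence of nonempty subtrees in which consecutive members intersect. The \emph{projection} of a node on a path $P$ is the nearest node of $P$. The projection of a subtree is its intersection with $P$ if this is nonempty, and a single node otherwise. We use the following elementary facts.
\begin{enumerate}
\item[(T1)] If a path joins two nodes in the union of a chain, then each of its nodes and edges lies in a member of the chain.
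\item[(T2)] Any three nodes have a \emph{median}, which lies on all three paths between them. It is the projection of any one of them on the path between the other two.
\item[(T3)] If all members of a chain miss $P$, then they project to the same node $y$. Every subtree which meets both $P$ and a member of the chain contains $y$.
\end{enumerate}

Next we encode graphs of pathwidth $k$ by words.

\begin{definition}
Let $w$ be a word over $\{0,1,\dots,k\}$. The graph $G(w)$ is built from a $k$-clique $K_0$, which has one vertex on each of the \emph{tracks} $1,\dots,k$. At step $\tau=1,\dots,|w|$ we add a new vertex adjacent to all of $K_{\tau-1}$. If the $\tau$th letter is $0$, we put $K_\tau=K_{\tau-1}$. If it is $i\ge1$, the new vertex is placed on track $i$ and \emph{replaces} the vertex of $K_{\tau-1}$ on that track, giving $K_\tau$.
\end{definition}

The graph $G(w)$ has pathwidth at most $k$. Conversely, a graph of pathwidth at most $k$ on $n>k$ vertices has a path-decomposition whose bags have $k+1$ vertices, with consecutive bags sharing $k$. It is therefore a subgraph of some $G(w)$ with $|w|=n-k$.

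An \emph{embedding} of $w$ in $H$ is an embedding of $G(w)$ as a subgraph. We identify vertices with their images and write $T_\tau=T(K_\tau)$. Since $K_{\tau-1}\cup K_\tau$ is a clique, these subtrees form a chain. A \emph{factor} is a block of consecutive letters. If it occupies positions $\alpha+1,\dots,\beta$, then its \emph{times} are $\alpha,\dots,\beta$.

\section{Constructions of Universal Graphs}

In this section we prove part $(i)$ of Theorems~\ref{path} and~\ref{quasi}.

Let $k\ge2$. Cut a nonempty word greedily, from left to right, into maximal factors which omit some letter of $[k]$. We call these factors \emph{phases}. Suppose there are $r$ phases, and let phase $i$ lead from the clique $C_{i-1}$ to the clique $C_i$. Every phase except possibly the last omits exactly one letter of $[k]$, and the next phase begins with that letter. Hence, for $i<r$, the set $C_{i-1}\cap C_i$ consists of a single vertex $f_i$, which is the first vertex of $C_i$ to be replaced. In particular, $C_i$ and $C_j$ are disjoint when $|i-j|\ge2$.

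Both constructions use ordered $k$-sets $S_0,\dots,S_n$ such that the last element $x_i$ of $S_{i-1}$ is the first element of $S_i$, and there are no other coincidences.

\begin{proof}[Proof of Theorem~\ref{path}$(i)$]
We construct a graph $U_k$ on $O(n^{k+1})$ vertices with an ordered $k$-set, its \emph{root}. It will have a path-decomposition of width at most $k(k+1)/2$ whose first bag contains the root, and it will have the following property. Let $|w|\le n$, and list $K_0$ in order of replacement, putting the vertices that are never replaced last, in any order. Then $w$ embeds in $U_k$ with $K_0$ mapped to the root in this order.

For $U_1$, take a path with $n$ edges, rooted at one end, and attach $n$ leaves to every vertex. For $k\ge2$ and $i\in[n]$, let $D_i$ be a copy of $U_{k-1}$ whose root is $S_{i-1}\setminus\{x_i\}$ and whose other vertices are new. Add $S_i$ to every bag of $D_i$, concatenate the decompositions of $D_1,\dots,D_n$, and make every bag a clique. The bags containing a given vertex are consecutive, and the width has increased by $k$. The root of the resulting graph $U_k$ is $S_0$.

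Given $w$, list each of $C_0,\dots,C_{r-1}$ in order of replacement, using the given list for $C_0$, and map $C_i$ to $S_i$ in that order. These maps are consistent, because $f_i$ is last in $C_{i-1}$ and first in $C_i$ for $i<r$. The vertex mapped to $x_i$ is not replaced in phase $i$. Deleting it from the graph of this phase leaves the graph of a word on $k-1$ tracks, which we embed in $D_i$ by induction. If $i<r$, we then move the vertices of $C_i\setminus\{f_i\}$ to their assigned places in $S_i$. All edges are preserved, since $S_i$ is a clique joined to all of $D_i$.
\end{proof}

For treewidth we need to prescribe both ends of an embedding. Put $\varphi(0)=0$, $\varphi(1)=2$ and $\varphi(m)=3m-2$ for $m\ge2$.

\begin{proposition}\label{connector}
For every $m\ge0$ there is a graph $F_m$ on $O(n^{m+1})$ vertices, with disjoint $m$-sets $A,A'$, such that the following hold.
\begin{enumerate}
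\item[$(a)$] $F_m$ has a tree-decomposition of width at most $\varphi(m)$ with $A\cup A'$ inside one bag.
\item[$(b)$] Every word over $\{0,\dots,m\}$ of length at most $n$ that uses all letters of $[m]$ embeds in $F_m$ with its first and last cliques mapped to $A$ and $A'$ by any prescribed bijections.
\end{enumerate}
Moreover, for $m\ge3$ there is a graph $L_m$ of treewidth at most $3m-4$, on $O(n^{m+1})$ vertices, in which every word over $\{0,\dots,m\}$ of length at most $n$ embeds.
\end{proposition}

\begin{proof}
Let $F_0$ consist of $n$ isolated vertices. Let $F_1$ be $U_1$ with an extra vertex adjacent to everything; here $A$ is the root and $A'$ is the extra vertex.

For $m\ge2$, take the sets $S_0,\dots,S_n$ with $k=m$, and let $A'$ be either empty or a set of $m$ new vertices. Make each set $B_i=S_{i-1}\cup S_i\cup A'$ a clique. For each $i$ and each ordered pair $C,C'$ of intersecting $m$-subsets of $B_i$, put $j=|C\setminus C'|<m$. Attach a new copy of $F_j$ with $C\setminus C'$ and $C'\setminus C$ as its two distinguished sets, and join $C\cap C'$ to the whole copy. The resulting graph has $O(n^{m+1})$ vertices. It has a tree-decomposition, containing the bags $B_i$, of width at most
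\[
\max\Big\{2m-2+|A'|,\ \max_{0\le j<m}\big(\varphi(j)+m-j\big)\Big\}.
\]
This is $3m-2$ if $|A'|=m$, and it is $3m-4$ if $A'=\emptyset$ and $m\ge3$.

Given a word with $r$ phases, choose any $f_r\in C_{r-1}\cap C_r$. For $i\in[r]$, map $C_{i-1}$ onto $S_{i-1}$ so that each $f_i$ goes to $x_i$. Map $C_r\setminus C_{r-1}$ injectively into $S_r\setminus\{x_r\}$. If $A'\neq\emptyset$, now move all of $C_r$ to $A'$ by the prescribed bijection. In either case the images of $C_{i-1}$ and $C_i$ are intersecting subsets of $B_i$, and phase $i$ embeds by induction in the copy attached to this pair.

With $A'=\emptyset$ this gives $L_m$. Suppose $|A'|=m$. For a word as in $(b)$, the cliques $C_0$ and $C_r$ are disjoint, and the only restriction on the bijection from $C_0$ to $S_0$ is that $f_1$ goes to $x_1$. We obtain $F_m$, with $A=S_0$, by gluing $m$ copies of the graph along $S_0\cup A'$, one for each choice of $x_1\in S_0$.
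\end{proof}

\begin{proof}[Proof of Theorem~\ref{quasi}$(i)$]
The graph $L_k$ proves the first assertion. For the second, put $W_0=L_k$. To form $W_{i+1}$ from $W_i$, consider every bijection between a clique of $W_i$ and a clique of $L_k$, the empty clique included. For each of them, glue $n$ new copies of $L_k$ to $W_i$ along the bijection. The treewidth remains at most $3k-4$. A graph of bounded treewidth has linearly many cliques, so each round multiplies the order by $n^{O(1)}$.

Let $G$ have $n$ vertices and treewidth at most $k$. Take a rooted tree-decomposition of width at most $k$ with at most $n$ nodes, and make its bags cliques. Partition the tree into paths by joining every non-leaf node to a child with the most descendants. A route from the root to a leaf changes paths at most $\log n$ times. The bags on each path induce a graph of pathwidth at most $k$, which embeds in $L_k$ and meets the part above it in a clique. Embedding these graphs from the root down shows that $G$ is a subgraph of $W_{\lfloor\log n\rfloor}$.
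\end{proof}

\section{The Order of Universal Graphs of Treewidth $3k-2$}\label{secpoly}

In this section we prove Theorem~\ref{poly}. Throughout, $T$ is the tree of a tree-decomposition whose bags have at most $3k-1$ vertices, and $d=4k$. We will find a bag with $3k$ vertices by superimposing three embeddings of very different lengths. The following lemma describes one long embedding in the presence of a short one.

\begin{lemma}\label{walk}
Let $K_0,\dots,K_M$ be $k$-sets such that the subtrees $T_\tau=T(K_\tau)$ form a chain and $K_\sigma\cap K_\tau=\emptyset$ whenever $|\sigma-\tau|\ge d$. Let $0=\tau_0<\dots<\tau_{m+1}=M$ have consecutive differences at least $\ell\ge12d$, and let $z_i\in T_{\tau_i}$. Suppose that every bag on the path from $z_0$ to $z_{m+1}$ contains $k$ vertices of a set $Z$, where $|Z|\le m/30$. Then there are nodes $y,y'$, each a median of three of $z_1,\dots,z_m$, such that the path $Q$ from $y$ to $y'$ satisfies the following.
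\begin{enumerate}
\item[$(a)$] Every bag on $Q$ contains at least $2k$ vertices of $Z\cup K_0\cup\dots\cup K_M$.
\item[$(b)$] There are at least $\ell/(4d)$ pairwise disjoint sets $K_\tau$, each contained in a bag on $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each vertex of $Z$ occurs in sets $K_\tau$ from at most two of the intervals $[\tau_i,\tau_{i+1}]$, $1\le i<m$. Since $m-1\ge9(2|Z|+1)$, there are nine consecutive such intervals in which every $K_\tau$ avoids $Z$. Split them into three consecutive groups of three.

Call $(\sigma,\rho)$ a \emph{return} if $\rho-\sigma\ge d$ and $T_\sigma\cap T_\rho\ne\emptyset$. Suppose that the three groups contain returns $(\sigma_j,\rho_j)$, $j=1,2,3$, and pick a node in each $T_{\sigma_j}\cap T_{\rho_j}$. By (T1), the median of these nodes lies in some $T_\sigma$ with $\sigma\in[\rho_1,\sigma_2]$ and in some $T_{\sigma'}$ with $\sigma'\in[\rho_2,\sigma_3]$. It also lies either on the path from $z_0$ to $z_{m+1}$, or in some $T_\tau$ with $\tau\le\sigma_1$ or $\tau\ge\rho_3$. Its bag therefore contains three disjoint $k$-sets, which is impossible.

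Thus some group $[\alpha,\beta]=[\tau_i,\tau_{i+3}]$ contains no return. Let $P$ be the path from $z_i$ to $z_{i+3}$, and let $y,y'$ be the projections of $z_{i+1},z_{i+2}$ on $P$. Suppose $\tau\in[\alpha,\beta]$ and $T_\tau$ misses $P$. Consider the nearest times before and after $\tau$ whose subtrees meet $P$. By (T3), both subtrees contain the projection of $T_\tau$, so these two times differ by less than $d$. Hence any $d$ consecutive times in $[\alpha,\beta]$ include one whose subtree meets $P$. It also follows that $y\in T_\gamma$ and $y'\in T_\delta$ for some $\gamma,\delta$ with $|\gamma-\tau_{i+1}|<d$ and $|\delta-\tau_{i+2}|<d$.

A node of $Q$ lies in some $T_\sigma$ with $\sigma\in[\gamma,\delta]\subseteq[\alpha+d,\beta-d]$. Being on $P$, it also lies either on the path from $z_0$ to $z_{m+1}$, or in some $T_\tau$ with $\tau\le\alpha$ or $\tau\ge\beta$. This proves $(a)$.

The nodes of $P$ outside $Q$ lie in subtrees with times in $[\alpha,\gamma]\cup[\delta,\beta]$. Since there is no return, a subtree $T_\sigma$ with $\sigma\in[\gamma+d,\delta-d]$ can meet $P$ only in $Q$. This interval contains at least $\ell-4d$ times. From every second block of $d$ of them, select a time whose subtree meets $P$. We obtain at least $\lfloor(\ell-4d)/(2d)\rfloor\ge\ell/(4d)$ sets as required in $(b)$.
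\end{proof}

The graphs to be embedded will be obtained from rooted trees. Given a rooted tree $A$, add a path of $k-1$ new ancestors above its root, and join every vertex to its $k$ nearest proper ancestors, or to all of them if there are fewer. The resulting graph has $|V(A)|+k-1$ vertices and treewidth at most $k$. We call an embedding of it a \emph{copy} of $A$.

For $x\in V(A)$, let $K_x$ consist of $x$ and its $k-1$ nearest proper ancestors. If $x,x'$ are adjacent in $A$, then $K_x\cup K_{x'}$ is a clique. If they are at distance at least $2k$, then $K_x$ and $K_{x'}$ are disjoint. In a given copy, the \emph{trace} of a subtree $A'$ of $A$ is the subtree $\bigcup_{x\in V(A')}T(K_x)$ of $T$. A copy of $A$ restricts to a copy of $A'$, rooted at its top vertex, with the same sets $K_x$.

\begin{proof}[Proof of Theorem~\ref{poly}]
Let $H$ have $N$ vertices and treewidth at most $3k-2$, and suppose that it is universal for the $n$-vertex graphs of treewidth at most $k$. Put $n'=n-k+1$, and let $\kappa$ be the least positive integer with $N\le(n')^\kappa$. It suffices to prove that $\log^*n\le2^{O(\kappa)}$.

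\medskip\noindent\textbf{Step 1:} \emph{Choosing a scale.}
For $s\in[n']$, let $g(s)$ be the minimum, over rooted trees $A$ with at most $s$ vertices, of the maximum number of copies of $A$ with pairwise disjoint traces. Then $1\le g(s)\le N$. Fix $s$ maximizing $s^{2\kappa}g(s)$, and put $\nu=g(s)$. Comparing $s$ with $n'$ gives $s\ge\sqrt{n'}$. Comparing it with $\lfloor s/\lambda\rfloor$ gives
\begin{equation}\label{scale}
g(\lfloor s/\lambda\rfloor)\le(2\lambda)^{2\kappa}\nu\qquad(1\le\lambda\le s).
\end{equation}
Starting from $m_0=2$, define
\[
\lambda_p=15m_p,\qquad D_p=2^{p+3}(2\lambda_p)^{2\kappa},\qquad q_p=D_0^2D_p^2,
\]
\[
\ell_{p,q}=(100km_p)^q\quad(q\in[q_p]),\qquad m_{p+1}=60m_p\ell_{p,q_p},
\]
and put $p^*=D_0^2+1=2^{O(\kappa)}$. We have $\log^*m_1=O(\kappa)$. For $p\ge1$ we have $m_p\ge\max\{\kappa,100k,2^p\}$, and hence $\log^*m_{p+1}\le\log^*m_p+O(1)$. Thus $\log^*m_{p^*+1}\le2^{O(\kappa)}$. It is now enough to derive a contradiction from the assumption $s\ge m_{p^*+1}$.

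\medskip\noindent\textbf{Step 2:} \emph{Pins.}
In a family of subtrees of a tree, the maximum number of disjoint members equals the minimum number of nodes meeting all members (see~\cite{GyL}). By~\eqref{scale}, for $0\le p\le p^*$ there are a rooted tree $A_p$ with at most $s/\lambda_p$ vertices and a set of at most $(2\lambda_p)^{2\kappa}\nu$ nodes meeting the trace of every copy of $A_p$. Enlarge this set by the nodes of degree at least three in the smallest subtree containing it. The resulting set $X_p$ is closed under medians, and
\[
|X_p|\le D_p\nu/2^{p+2}.
\]
In particular, each component of $T-X_p$ has at most two neighbors in $X_p$.

A \emph{$p$-pin} consists of a \emph{head}, formed by five paths of length $k$ from a common root, and five trees isomorphic to $A_p$ rooted at the ends of these paths. In every copy of a $p$-pin, the trace of the head meets $X_p$. Indeed, otherwise it lies in one component of $T-X_p$. Each of the five attached trees then has a trace containing one of the at most two neighbors of this component. Three of these traces share a node, whose bag contains three disjoint $k$-sets.

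For any set $X$ of nodes and any $D>0$, one can delete at most $|X|/D$ nodes so that every remaining component has at most $D$ nodes of $X$. To see this, root $T$, repeatedly delete a deepest node whose subtree contains more than $D$ nodes of $X$, and set that subtree aside. Applying this to each pair $X_p,D_p$ gives a set $S$ of at most $\nu/2$ nodes such that every component of $T-S$ contains at most $D_p$ nodes of $X_p$, for all $p\le p^*$.

\medskip\noindent\textbf{Step 3:} \emph{Many trees share their ends.}
For $p\in[p^*]$ and $q\in[q_p]$, define a tree $A(p,q)$ as follows. Take a path, rooted at one end, made of $m_p+1$ segments of length $\ell_{p,q}$. Root a $0$-pin at each of its ends and a $p$-pin at each of the $m_p$ division points. The \emph{skeleton} is the union of the sets $K_x$ with $x$ on the path or in a head. It has at most $2m_p\ell_{p,q}\le m_{p+1}/30$ vertices. Hence $A(p,q)$ has at most
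\[
s/30+10s/\lambda_0+5m_ps/\lambda_p\le s
\]
vertices, and so it has $\nu$ copies with disjoint traces.

Let $\Pi$ be the set of ordered pairs $(a,a')$ of nodes of $X_0$ in a common component of $T-S$. Then $|\Pi|\le D_0^2\nu/4$. Say that $(a,a')$ \emph{serves} $A(p,q)$ if there is a copy of this tree whose trace avoids $S$, in which $a$ and $a'$ lie in the traces of the first and last head, respectively. Every $A(p,q)$ is served by at least $\nu/2$ pairs.

Call a pair \emph{$p$-popular} if it serves $A(p,q)$ for more than $D_p^2$ values of $q$. The other pairs account for at most $|\Pi|D_p^2\le q_p\nu/4$ of the at least $q_p\nu/2$ incidences. Thus at least $\nu/4$ pairs are $p$-popular. Since $p^*>D_0^2$, some pair $(a,a')$ is both $p'$-popular and $p$-popular, where $p'<p$.

\medskip\noindent\textbf{Step 4:} \emph{Three layers.}
Let $Z$ be the skeleton of a copy of some $A(p',q)$ served by $(a,a')$. Then $|Z|\le m_p/30$, and by (T1) every bag between $a$ and $a'$ contains $k$ vertices of $Z$.

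Now take a copy of some $A(p,q)$ served by $(a,a')$. In each of its $p$-pins, mark a vertex $x$ of the head for which $T(K_x)$ meets $X_p$. In the first and last heads, mark vertices whose subtrees contain $a$ and $a'$. Walk through the marked vertices in order, using shortest paths in $A(p,q)$. A stretch of at least $d=4k$ steps either traverses a whole segment or spends at most $2k$ steps in heads. In both cases its ends are at distance at least $2k$. Lemma~\ref{walk} therefore applies to the sets $K_x$ along the walk, with $z_0=a$, $z_{m_p+1}=a'$ and $z_1,\dots,z_{m_p}\in X_p$.

The resulting nodes $y,y'$ belong to $X_p$ and to the component of $T-S$ containing $a$. There are at most $D_p^2$ such pairs, so two values $q<q'$ give the same path $Q$. Let $W$ be the union of $Z$ and the skeleton of the copy for $q$. Then $|W|\le3m_p\ell_{p,q}$, and by $(a)$ every bag on $Q$ contains $2k$ vertices of $W$. By $(b)$ for $q'$, at least $\ell_{p,q'}/(16k)>|W|$ disjoint $k$-sets lie in bags on $Q$. One of them avoids $W$. This gives a bag with $3k$ vertices, a contradiction.
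\end{proof}

\section{A General Lemma for Decompositions with Bounded Bags}

In this section we prove the lemma behind both remaining lower bounds. From now on words do not use the letter $0$, and all bags have at most $b$ vertices.

Let $F$ be a factor of an embedded word. A vertex is \emph{active} in $F$ if it belongs to $K_\tau$ for a time $\tau$ of $F$ and the letter of its track occurs in $F$. There are at most $2|F|$ active vertices, and they induce a connected graph. A vertex active in $F$ is created or replaced by a letter of $F$. Hence every vertex is active in at most two members of any family of non-overlapping factors.

The \emph{span} of $F$ on a path $P$ is the projection on $P$ of the union of the subtrees $T(x)$, with $x$ active in $F$. It is a subpath of $P$. If it contains an edge $e$, then $Z(e)$ contains an active vertex. This gives the following fact.
\begin{enumerate}
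\item[(S)] Among non-overlapping factors, at most $2b$ have a span containing a given edge. Consequently, at most $4b$ have a span which meets a given subpath without lying inside it.
\end{enumerate}
Call a path \emph{$h$-thick} if it is a single node or its core has at least $h$ vertices. Subpaths of $h$-thick paths are $h$-thick.

In the lemma we assume that each edge of a path has $h$ suitable vertices in its core. We conclude that a single set of $h$ vertices stays in the bags throughout an occurrence of a prescribed word.

\begin{lemma}\label{key}
For all $k\ge2$ and $b\ge1$ there is a constant $c$ with the following property. Fix a tree-decomposition of a graph $H$ with at most $N$ nodes, where $N\ge2$, and with bags of size at most $b$. Let $h\ge1$, and let $v$ be a word over $[k-1]$ using all these letters. Then there is a word $w$ of length at most $(|v|+\log N)^c$, which uses the letter $k$ and is a concatenation of the words $v$ and $vk$, such that the following holds.

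Let $\mG$ be a family of $g\ge|w|$ non-overlapping occurrences of $w$ in a word over $[k]$ embedded in $H$. Let $Y$ be a set of at most $2g$ vertices, and let $P$ be a path in $T$. Suppose that, for every edge $e$ of $P$, at least $h$ vertices of $Z(e)$ are in $Y$ or are active in a member of $\mG$. Then some occurrence of $v$ inside a member of $\mG$ has an $h$-thick span on $P$.
\end{lemma}

\begin{proof}
By downward induction on $j$, we find a word $w_j$ which works for all paths with $|Z(P)|\ge j$. For $j=b+1$ there are no such paths, and we take $vk$. The word $w_0$ will prove the lemma.

Put $u=w_{j+1}$ and $\ell=|u|$. We use constants $C_0,C_1,q$, chosen in this order and depending only on $k$ and $b$. Constants implicit in $O(\cdot)$ will not depend on $C_1$ or $q$. Put
\[
R=C_0\ell^2,\qquad V=v^{8bR+1},\qquad \Lambda=C_1\ell|V|,\qquad r=4b+1,\qquad m=\lfloor3\log N\rfloor+1.
\]
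For $(s_1,\dots,s_m)\in[q]^m$, consider the word
\[
w=\big(Vu^{\Lambda^{s_1}}\big)^r\big(Vu^{\Lambda^{s_2}}\big)^r\cdots\big(Vu^{\Lambda^{s_m}}\big)^r .
\]
We call the displayed occurrences of $V$ \emph{blocks}, those of $u$ \emph{units}, and those of $Vu^{\Lambda^{s_i}}$ \emph{pieces}. The length of $w$ is polynomial in $\ell+\log N$. As there are only $b+1$ induction steps, it suffices to show that one of these $q^m$ words works.

Suppose that $w$ fails for some embedding and some $\mG,Y,P$, where $Z=Z(P)$ has at least $j$ vertices. Thus no occurrence of $v$ in a member of $\mG$ has an $h$-thick span. We will encode $(s_1,\dots,s_m)$ by one of only $N^32^{O(m)}$ descriptions.

Remove from $\mG$ the at most $2b$ members with an active vertex in $Z$. Add their active vertices to $Y$, and then remove $Z$ from $Y$. Since $g\ge|w|\ge4b$, we now have $g/2\le|\mG|\le g$ and $|Y|=O(g)$. Every $Z(e)$ still has $h$ vertices which are in $Z\cup Y$ or are active in a member of $\mG$. Below, blocks, units and pieces are those of the remaining members. Every vertex active in a member is active in one of its blocks or units.

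Starting at one end, partition the nodes of $P$ greedily into subpaths called \emph{cells}. Each cell is as long as possible subject to being a single node or having a core larger than $Z$. If $x\notin Z$, then the projection of $T(x)$ meets at most two cells, since otherwise the middle cell could be extended. In a block, the vertex on track $k$ is never replaced and is adjacent to all active vertices. Hence the span of a block meets at most four cells.

For a cell $Q$, let $y_Q$ count the vertices of $Y$ in its bags. Let $a_Q$ and $g_Q$ count the blocks and the units whose spans meet $Q$. Note that $\sum_Qy_Q\le2|Y|$.

\medskip\noindent\textbf{Step 1:} \emph{A cell meets few units.}
If $Q$ is a single node, then no unit has its span inside $Q$. Otherwise $|Z(Q)|\ge j+1$, and we use the induction hypothesis for $Q$ and the units with span inside $Q$. As the exceptional set we take $Z$, the $y_Q$ vertices of $Y$, and the active vertices of the $a_Q$ blocks and of the at most $4b$ other units meeting $Q$. This set has at most $b+y_Q+2|V|a_Q+8b\ell$ vertices. The spans on $Q$ of the relevant occurrences of $v$ equal their spans on $P$, so the conclusion of the hypothesis fails. One of its two numerical conditions must then fail. In both cases we get
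\begin{equation}\label{load}
g_Q\le y_Q+|V|a_Q+O(\ell).
\end{equation}
By (S), all but $4b$ of the $a_Q$ blocks belong to pieces with span inside $Q$. Each such piece contains at least $\Lambda$ units, so $a_Q\le4b+g_Q/\Lambda$. Since $\Lambda\ge2|V|$ and $|V|\ge\ell$, it follows that
\begin{equation}\label{load2}
g_Q=O(y_Q+|V|).
\end{equation}

\medskip\noindent\textbf{Step 2:} \emph{Heavy cells.}
Call a cell \emph{heavy} if it cannot be partitioned into at most $R$ paths that are $h$-thick. This notion does not depend on $w$ or on its embedding.

Suppose $y_Q=a_Q=0$. By~\eqref{load}, the set $W$ consisting of $Z$ and the active vertices of the units meeting $Q$ has size $O(\ell^2)$. Cut $Q$ at every edge whose two bags intersect $W$ differently. There are at most $2|W|$ cuts, and every resulting path is $h$-thick. For a suitable $C_0$, the cell is therefore not heavy. It follows that there are at most $2|Y|+4grm=O(gm)$ heavy cells.

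On the other hand, the span of every block meets a heavy cell. Otherwise it is covered by at most $4R$ consecutive $h$-thick paths. Each of the $8bR+1$ occurrences of $v$ in the block must then have a span containing an edge between two of these paths, contrary to (S).

\medskip\noindent\textbf{Step 3:} \emph{A typical member.}
Let $n_Q$ members of $\mG$ have their spans inside $Q$. By~\eqref{load2}, we have $\Lambda n_Q=O(y_Q+|V|)$. For large $C_1$ this implies $n_Q=O(y_Q/\Lambda)$, and then $\sum_Qn_Q\le g/4$. Thus at least $g/4$ members have spans meeting more than one cell. By (S), each cell meets at most $4b$ of these spans.

Averaging over these members, we find one, $F$, whose span meets $O(m)$ heavy cells and for which the sum of $y_Q$ over the cells it meets is $O(1)$. Each of those cells satisfies
\begin{equation}\label{load3}
g_Q=O(|V|).
\end{equation}
For large $C_1$, no piece of $F$ has its span inside a cell. Hence each cell meets the spans of at most $4b$ pieces of $F$.

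\medskip\noindent\textbf{Step 4:} \emph{The encoding.}
Number the heavy cells along $P$. For each of the $rm$ blocks of $F$, record the number of a heavy cell met by its span. The spans of consecutive pieces intersect. Hence two consecutive recorded numbers differ by at most the number of heavy cells met by the two corresponding pieces. By Step 3, the absolute values of these differences sum to $O(m)$. There are at most $N^2$ choices for $P$ with its direction, at most $N$ for the first number, and $2^{O(m)}$ for the differences.

It remains to show that this information determines each $s_i$. Consider the $r$ pieces corresponding to $s_i$. Let $J$ be the shortest run of consecutive cells containing their $r$ recorded cells, and let $|J|$ be the number of cells in it. These pieces have $O(\ell\Lambda^{s_i})$ active vertices, none in $Z$, so $|J|=O(\ell\Lambda^{s_i})$. Since $r>4b$, fact (S) shows that one of the pieces has its span inside $J$. Then~\eqref{load3} gives $\Lambda^{s_i}=O(|V||J|)$. For some constant $C$ independent of $C_1$ and $q$, we thus have
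\[
\frac{\Lambda^{s_i}}{C|V|}\le|J|\le C\ell\Lambda^{s_i}.
\]
If $C_1>C^2$, these ranges are disjoint for different values of $s_i$.

Consequently at most $N^32^{C'm}$ words fail, for an integer $C'$ independent of $q$. With $q=2^{C'+1}$ this is less than $q^m$, as required.
\end{proof}

\section{The Order of Universal Graphs of Small Pathwidth}

In this section we finish the proof of Theorem~\ref{path}.

\begin{proof}[Proof of Theorem~\ref{path}$(ii)$]
We prove the following by induction on $k$, for $0\le t<k(k+1)/2$. If $H$ has pathwidth at most $t$ and at most $N$ vertices, where $N\ge4$, then some word over $[k]$ of length $(\log N)^{O(1)}$ does not embed in $H$. A universal graph of order $N$ must then satisfy $n\le(\log N)^{O(1)}$, which proves the theorem.

If $t<k$, a word with one letter will do, since its graph is complete on $k+1$ vertices. This covers $k=1$. Now let $t\ge k\ge2$, put $b=t+1$, and fix a path-decomposition of $H$. For each subpath $Q$ with $|Z(Q)|\ge k$, take the graph induced by the bags on $Q$ and delete $Z(Q)$. The disjoint union $H'$ of these graphs has at most $N^3$ vertices and pathwidth at most $t-k<k(k-1)/2$. By induction, some word $v_0$ over $[k-1]$ of length $(\log N)^{O(1)}$ does not embed in $H'$. By appending letters, we may assume that it uses all of $[k-1]$.

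Apply Lemma~\ref{key} with $v=v_0^{2b+1}$ and $h=k$ to obtain $w$, and suppose that $w^{|w|}$ embeds in $H$. Let $P$ be the union of all the $T_\tau$. Every node and edge of $P$ lies in some $T_\tau$, so the lemma applies with $Y=\emptyset$. It gives an occurrence of $v$ whose span $Q$ satisfies $|Z(Q)|\ge k$.

For each active vertex $x$ of this occurrence, $T(x)$ meets $P$, and so $x$ lies in a bag on $Q$. One of the $2b+1$ occurrences of $v_0$ in it has no active vertex in $Z(Q)$. This yields an embedding of $v_0$ in $H'$, a contradiction.
\end{proof}

\section{The Order of Universal Graphs of Treewidth $3k-5$}

In this section we finish the proof of Theorem~\ref{quasi}. We use Lemma~\ref{key} twice, first to keep $k$ vertices in the bags and then to keep $2k-1$.

\begin{proof}[Proof of Theorem~\ref{quasi}$(ii)$]
Let $k\ge3$ and $b=3k-4$. Fix a tree-decomposition of an $N$-vertex graph $H$, where $N\ge4$, with bags of size at most $b$. We find a word over $[k]$ of length $(\log N)^{O(1)}$ which does not embed in $H$.

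Put $v'=(1\,2\cdots(k-2))^{2b+1}$. Let $u$ be the word over $[k-1]$ given by Lemma~\ref{key} for $v'$ and $h=2k-1$. Put $v=u^g$, where $g=C|u|$ and $C=C(k)$ is sufficiently large. Let $w$ be the word over $[k]$ given by the lemma for $v$ and $h=k$. Suppose that $w^{|w|}$ embeds in $H$. This word is a concatenation of occurrences of $u$, which we now call \emph{units}, each followed by at most one letter $k$.

Apply the lemma to a path $P$ from the first subtree $T_\tau$ to the last. By (T1), every node and edge of $P$ lies in some $T_\tau$. We obtain an occurrence of $v$ whose span $Q$ has a $k$-set $Y$ in its core. Let $i$ be the last time at or before the start of this occurrence at which $T_i$ meets $P$. Let $j$ be the first such time at or after its end. By (T3), both $T_i$ and $T_j$ meet $Q$. From now on we only consider times in $[i,j]$ and units contained in this interval. Fact (T1) gives the following.
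\begin{enumerate}
\item[$(*)$] If $\sigma\le\tau$, then every node and edge of a path from $T_\sigma$ to $T_\tau$ lies in $Q$ or in some $T_\rho$ with $\rho\le\sigma$ or $\rho\ge\tau$.
\end{enumerate}

Call a unit \emph{clean} if none of its active vertices is in $Y$. All but $2k$ units are clean. A \emph{return} is now an interval $[\sigma,\tau]$ whose factor uses all letters of $[k-2]$ and for which $T_\sigma\cap T_\tau\neq\emptyset$.

\medskip\noindent\textbf{Claim.} \emph{A run of consecutive clean units does not contain three returns with a whole unit between each two consecutive ones.}

\smallskip
Suppose that $[\sigma_1,\tau_1],[\sigma_2,\tau_2],[\sigma_3,\tau_3]$ are such returns, in this order. Choose a node in each $T_{\sigma_a}\cap T_{\tau_a}$, and let $z$ be the median of these nodes. Then $z\in T_\sigma\cap T_\tau$ for some $\sigma\in[\tau_1,\sigma_2]$ and $\tau\in[\tau_2,\sigma_3]$. The cliques $K_\sigma$ and $K_\tau$ differ on all of the first $k-2$ tracks.

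If $z\in Q$, then its bag contains $Y$ and at least $2(k-2)+1$ other vertices on the first $k-1$ tracks. Otherwise, by $(*)$, we have $z\in T_\rho$ with $\rho\le\sigma_1$ or $\rho\ge\tau_3$. Then $K_\rho\cup K_\sigma\cup K_\tau$ has three vertices on each of the first $k-2$ tracks, at least two on track $k-1$, and at least one on track $k$. In both cases the bag has at least $3k-3>b$ vertices. This proves the claim.

\medskip
The chosen occurrence of $v$ contains a run of $\Omega(g)$ clean units. Split it into three nearly equal runs separated by single units. By the claim, one of the three contains no return. Let its times be $[\alpha,\beta]$, and let $P_0$ be a path from $T_\alpha$ to $T_\beta$. Delete from $P_0$ the nodes lying in $T_\tau$ for a time $\tau$ of the first or last unit of this run. Let $P'$ be the remaining subpath. Say that a time $\tau$ \emph{touches} $P'$ if $T_\tau$ meets $P'$, and that a unit touches $P'$ if one of its times does.

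Every unit in $[\alpha,\beta]$ has a time whose subtree meets $P_0$, since otherwise (T3) would give a return. As there is no return, all these units except possibly the first two and the last two touch $P'$. The third and fifth units do so at different nodes, so $P'$ has an edge.

Let $e$ be an edge of $P'$. It lies in some $T_\sigma$, where $\sigma\in[\alpha,\beta]$ is not a time of the first or last unit. By $(*)$, it also lies in $Q$ or in some $T_\rho$ with $\rho\le\alpha$ or $\rho\ge\beta$. The vertices of $K_\sigma$ on the first $k-1$ tracks avoid $Y$, and they avoid any such $K_\rho$. We conclude the following.
\begin{enumerate}
\item[$(**)$] For every edge $e$ of $P'$, at least $2k-1$ vertices of $Z(e)$ belong to $Y$ or to cliques $K_\tau$ with $\tau$ touching $P'$.
\end{enumerate}

Call a unit \emph{tight} if each of its factors using all letters of $[k-2]$ has a time touching $P'$. Suppose that a run of clean units contains eleven units $U_1,\dots,U_{11}$, in this order, which touch $P'$ but are not tight. Apply (T3) to a factor of $U_2$ witnessing that it is not tight. This gives a return between the start of $U_1$ and the end of $U_3$. Similarly there are returns from $U_5$ to $U_7$ and from $U_9$ to $U_{11}$, contrary to the claim. Since there are at most $2k+1$ maximal clean runs, only $O(1)$ units touch $P'$ without being tight.

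Let $\mG$ be the family of tight units, so that $|\mG|=\Omega(g)$. Form a set $Y'$ from $Y$, the vertex on track $k$ of each member of $\mG$, and the cliques $K_\tau$ for those times $\tau$ which touch $P'$ but do not belong to a member of $\mG$. There are $O(|u|)$ such times, including those in incomplete units at the ends of $[i,j]$. Thus $|Y'|\le|\mG|+O(|u|)$. For large $C$ we have $|\mG|\ge|u|$ and $|Y'|\le2|\mG|$.

Deleting track $k$ and all letters $k$ leaves an embedded word over $[k-1]$. By $(**)$, the defining property of $u$ applies to $\mG$, $Y'$ and $P'$. It gives an occurrence of $v'$ in a tight unit whose span $Q'$ on $P'$ is $(2k-1)$-thick. We have $|Z(Q')|\ge2k-1$ even if $Q'$ is a single node, again by $(**)$.

Among the $2b+1$ factors $1\,2\cdots(k-2)$ of this occurrence, one has no active vertex in $Z(Q')$. By tightness, it has a time $\tau$ at which $T_\tau$ meets $P'$, necessarily in $Q'$. The bag at such a node contains $Z(Q')$ and $k-2$ further vertices of $K_\tau$. It therefore has at least $3k-3>b$ vertices, a contradiction.

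Hence $w^{|w|}$ does not embed in $H$. If $H$ is universal for the $n$-vertex graphs of pathwidth at most $k$, then $n<k+|w|^2=(\log N)^{O(1)}$, and the theorem follows.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BEGHRW}
P.~Bastide, L.~Esperet, C.~Groenland, C.~Hilaire, C.~Rambaud and A.~Wesolek.
Faithful universal graphs for minor-closed classes. arXiv:2504.19582, 2025.

\bibitem{BILOSW}
H.~Bergold, V.~Ir\v{s}i\v{c}, R.~Lauff, J.~Orthaber, M.~Scheucher and A.~Wesolek.
Subgraph-universal planar graphs for trees. arXiv:2409.01678, 2024.

\bibitem{BGNR}
H.~L.~Bodlaender, C.~Groenland, S.~Norin and N.~Rahman.
Trade-off between spread and width for tree decompositions. arXiv:2601.04040, 2026.

\bibitem{CGC}
F.~R.~K.~Chung, R.~L.~Graham and D.~Coppersmith.
On trees containing all small trees. In \emph{The Theory and Applications of Graphs}, Wiley, 1981.

\bibitem{GL}
M.~K.~Gol'dberg and E.~M.~Livshits.
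On minimal universal trees. \emph{Mathematical Notes} 4 (1968), 713--717.

\bibitem{GyL}
A.~Gy\'arf\'as and J.~Lehel.
A Helly-type problem in trees. In \emph{Combinatorial Theory and its Applications II}, North-Holland, 1970, 571--584.

\bibitem{GPSTZ}
E.~Gy\H{o}ri, A.~Paulos, N.~Salia, C.~Tompkins and O.~Zamora.
Generalized planar Tur\'an numbers. arXiv preprint, 2020.

\end{thebibliography}

\end{document}
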